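\documentclass[12pt]{article}
\title{Symplectic Resolutions for Nilpotent Orbits: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rque}{Remark}

\def\cit{{\mathbb C}}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\un{{\mathfrak u}}
\def\bo{{\mathfrak b}}
\begin{document}
\maketitle
\begin{abstract}
We give a short elementary proof of Fu's theorem that every proper symplectic resolution of a nilpotent
orbit closure in a semi-simple complex Lie algebra is the moment map of a cotangent bundle $T^*(G/P)$.
The line through one element of the orbit lifts to the resolution, and $P$ is the stabilizer of the point
of this lift which lies over the origin. A dimension count shows that $P$ is a polarization, and the inverse
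function theorem then yields the isomorphism.
\end{abstract}
\tableofcontents

\section*{Introduction}

Closures of nilpotent orbits provide, after normalization, basic examples of the symplectic singularities of
A. Beauville \cite{Be}. Let $\g$ be a semi-simple complex Lie algebra with adjoint group $G$, and let
$\0 \subset \g$ be a nilpotent orbit with its Kostant-Kirillov form $\omega$. A proper resolution
$\pi: Z \to \overline{\0}$ is {\em symplectic} when $\pi^*\omega$ is the restriction of a symplectic form
$\Omega$ on $Z$. Such resolutions were determined by B. Fu (\cite{Fu}, Theorems 0.1 and 3.3).

\begin{Thm}[Main theorem]
For every symplectic resolution $\pi: (Z,\Omega) \to (\overline{\0},\omega)$ there are a parabolic subgroup
$P \subset G$ and an isomorphism of symplectic varieties $(T^*(G/P), \Omega_{can}) \simeq (Z, \Omega)$ which
turns $\pi$ into the map
$$\mu: T^*(G/P) \simeq G \times^P \un \to \g, \qquad [g,Y] \mapsto Ad(g)Y.$$
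Here $\un$ denotes the nilradical of $Lie(P)$.
\end{Thm}

Fu's proof lifts the dilation action of $\cit^*$ to $Z$ and finds a cotangent bundle inside $Z$ by the
Bia{\l}ynicki-Birula decomposition \cite{BB}. Results of F. Knop show that its base is a flag variety. The
identification of $\pi$ with $\mu$ then uses Richardson's dense orbit theorem and, in the corrected version,
moment polytopes and optimal one-parameter subgroups.

Y. Namikawa gave another proof (\cite{Na}, section 8). Building on it, M. Brion and B. Fu \cite{BF} obtained
a proof simpler than the original one. They too lift the dilations, and they pass to the contact manifold
$(Z - \pi^{-1}(0))/\cit^*$. To this they apply the structure theorem for projective contact manifolds \cite{KPSW},
which rests on Mori theory, and the Borel-Remmert theorem. Separate arguments are needed to extend the
isomorphism across $\pi^{-1}(0)$ and to treat minimal orbits. Their result covers a larger class of symplectic
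cones, which we do not consider. In the projective case there is also the approach through
${\mathbb Q}$-factorial terminalizations and Poisson deformations, see I. Losev \cite{Lo}.

The proof below needs none of these results, and the dilations are never lifted to $Z$. It treats all orbits at
once and does not assume $\pi$ projective or $\overline{\0}$ normal. Besides basic facts on varieties and
parabolic subgroups, it uses flows of vector fields, the inverse function theorem, the theorems of Engel and Lie,
and the fact that $\0$ is a cone.

The main observation is the following. For $X \in \0$, the line $t \mapsto tX$ lifts to a curve $c(t)$ in $Z$.
Let $P$ be the stabilizer of $c(0)$ and $\p$ its Lie algebra. Since $\pi$ is a moment map, {\em differentiating}
$\pi(c(t)) = tX$ at $t=0$ gives $X \in \p^\perp$. As $P$ contains the centralizer of $X$ and the orbit of $c(0)$ is
isotropic, we get
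$$\dim \0 = \dim G/P + \dim P \cdot X \leq 2 \dim G/P \leq \dim \0 .$$
So $P \cdot X$ is dense in $\p^\perp$. This one count implies that $P$ is parabolic, that $\0$ is its Richardson
orbit and that $\mu$ is birational. It then remains only to construct a section of $\pi$ over $\p^\perp$.

Several ingredients are known. The lifting of the $G$-action by vector fields appears in \cite{Fu}, following
D. Kaledin and M. Verbitsky. The point $c(0)$ is a value of the attraction map of \cite{Fu}, and that paper also ends its
proof with the properness of $\mu$. That polarizations are parabolic is a theorem of H. Ozeki and M. Wakimoto \cite{OW};
we reprove the easy case we need by a classical argument (compare \cite{Bou}, Chap.~VIII, \S 10). J. Wolf
\cite{Wo} realized a nilpotent orbit with an invariant polarization as an open orbit in $T^*(G/P)$. Lastly, our section
is an attracting cell in the sense of \cite{BB}, for a one-parameter subgroup of $P$ at a single point; we construct it
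directly by H. Cartan's averaging argument. What we have not found in earlier work is the use of the
tangent vector $c'(0)$ to produce the polarization, and the reduction of the theorem to this section.

The paper has two sections.

$\bullet$ Section 1 fixes conventions and proves two standard facts, on rational maps and on the map $\mu$.

$\bullet$ Section 2 lifts the action of $G$, proves the main theorem, and records the resulting
correspondence between symplectic resolutions and polarizations.

\section{Preliminaries}

Varieties are complex, separated and irreducible. We write $g \cdot Y$ for $Ad(g)Y$ and $G^Y$ for the stabilizer of
$Y \in \g$. Orthogonals in $\g$ refer to the Killing form $\kappa$. By the Jacobson-Morozov theorem, a nilpotent
orbit $\0$ is stable under multiplication by $\cit^*$ (see \cite{CM}). We put $\dim \0 = 2n$. The Kostant-Kirillov
form at $Y \in \0$ is
\begin{equation}\label{KK}
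\omega_Y([A,Y],[B,Y]) = \kappa(Y,[A,B]) = \kappa(A,[B,Y]), \qquad A, B \in \g.
\end{equation}

\begin{Def}
A {\em symplectic resolution} of $\overline{\0}$ is a proper morphism $\pi: Z \to \overline{\0}$ from a smooth variety,
such that $\pi^{-1}(\0) \to \0$ is an isomorphism and $\pi^*\omega$ extends to a holomorphic symplectic form
$\Omega$ on $Z$.
\end{Def}

Since $\0$ lies in the smooth locus of $\overline{\0}$, this includes all the symplectic resolutions of \cite{Fu}.
It also includes those of the normalization of $\overline{\0}$, after composing with the normalization map.

\begin{Lem}\label{regular}
Let $f: V \dashrightarrow W$ be a rational map of varieties, with $V$ smooth. If $f$ extends holomorphically to a
classical neighborhood of a point $v \in V$, then $f$ is regular at $v$.
\end{Lem}
\begin{proof}
Choose an affine neighborhood in $W$ of the value of the extension at $v$. Its coordinates pull back to rational
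functions on $V$ which are bounded near $v$. Their polar divisors therefore miss $v$, and as $V$ is smooth they are
regular at $v$.
\end{proof}

Let $P \subset G$ be a parabolic subgroup with Lie algebra $\p$. There is a one-parameter subgroup
$\lambda: \cit^* \to P$ whose weight spaces $\g_i \subset \g$ satisfy
\begin{equation}\label{weights}
\p = \bigoplus_{i \geq 0} \g_i, \qquad \un = \p^\perp = \bigoplus_{i > 0} \g_i,
\end{equation}
where $\un$ is the nilradical of $\p$. Thus $\kappa$ identifies $T^*(G/P)$ with $G \times^P \un$. We set
$\Omega_{can} = -d\theta$, where $\theta$ is the Liouville form. (For the opposite sign convention, make the
identification with $-\kappa$.)

\begin{Prop}\label{springer}
Suppose that $X \in \0 \cap \un$, that $P \cdot X$ is dense in $\un$ and that $G^X \subset P$. Then
$\mu: G \times^P \un \to \g$, $[g,Y] \mapsto g \cdot Y$, is a symplectic resolution of $\overline{\0}$, with
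symplectic form $\Omega_{can}$.
\end{Prop}
\begin{proof}
The map $\mu$ is proper, because $[g,Y] \mapsto (gP, g \cdot Y)$ is a closed embedding into $G/P \times \g$.
The orbit of $[1,X]$ is dense and has stabilizer $P \cap G^X = G^X$. So $\mu$ maps it isomorphically onto $\0$, and the
image of $\mu$ is $\overline{\0}$. All other orbits have smaller dimension, hence this orbit is the whole of
$\mu^{-1}(\0)$.

Let $\eta^A$ be the vector field on $G \times^P \un$ generated by $A \in \g$. The form $\theta$ is $G$-invariant and
$\theta(\eta^A) = \kappa(A,\mu)$, so Cartan's formula gives $\Omega_{can}(\eta^A, \cdot) = \kappa(A, d\mu(\cdot))$.
Hence $\Omega_{can}(\eta^A,\eta^B) = \kappa(A,[B,\mu])$. By (\ref{KK}), $\Omega_{can} = \mu^*\omega$ on the dense orbit.
\end{proof}

\section{Symplectic resolutions for nilpotent orbits}

We fix a symplectic resolution $\pi: Z \to \overline{\0}$ and regard it as a proper map to $\g$. Let
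$s: \0 \to \pi^{-1}(\0)$ be its inverse over $\0$.

\subsection{Lifting the action of $G$}

For $A \in \g$, let $\xi^A$ be the Hamiltonian vector field of the function $\kappa(A,\pi)$ on $Z$:
\begin{equation}\label{moment}
\Omega(\xi^A, w) = \kappa(A, d\pi(w)) \qquad \text{for every tangent vector $w$ of $Z$.}
\end{equation}
By (\ref{KK}), over $\0$ this is the field $Y \mapsto [A,Y]$. By density, we have on all of $Z$
\begin{equation}\label{bracket}
d\pi(\xi^A) = [A,\pi], \qquad \Omega(\xi^A,\xi^B) = \kappa(\pi,[A,B]).
\end{equation}

\begin{Prop}\label{lift}
The fields $\xi^A$ generate an algebraic action of $G$ on $Z$ for which $\pi$ is equivariant.
\end{Prop}
\begin{proof}
By (\ref{bracket}), the integral curve of $\xi^A$ starting at $y \in Z$ lies over the curve
$t \mapsto \exp(tA) \cdot \pi(y)$. As $\pi$ is proper, it stays in a compact set for bounded real $t$, so it exists for
all real $t$. The flow at time 1 lifts $\exp(A)$, and it is holomorphic in $(A,y)$.

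Every $g \in G$ is a product of exponentials, so it has a holomorphic lift to $Z$. This lift is unique because
$\pi^{-1}(\0)$ is dense, so the lifts define an action $G \times Z \to Z$. The action is holomorphic, since $\exp$ is a
local chart at $1 \in G$. It is algebraic on $G \times \pi^{-1}(\0)$, hence everywhere by Lemma \ref{regular}.
\end{proof}

\subsection{Main theorem}

Fix $X \in \0$. Since $\pi$ is proper, the morphism $\cit^* \to Z$, $t \mapsto s(tX)$, extends to a morphism
$$c: \cit \to Z, \qquad \pi(c(t)) = tX.$$
Put $z = c(0)$. Let $P$ be the stabilizer of $z$ in $G$, let $\p$ be its Lie algebra, and put $\un = \p^\perp$.
This is a $P$-stable subspace of $\g$, of dimension $\dim G/P$. We prove the main theorem in the following form.

\begin{Thm}[Main theorem]\label{main}
The group $P$ is parabolic and $\un$ is the nilradical of $\p$. There is a $G$-equivariant isomorphism
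$\phi: T^*(G/P) \simeq G \times^P \un \to Z$ such that $\pi \circ \phi = \mu$ and $\phi^*\Omega = \Omega_{can}$.
\end{Thm}

The first two lemmas show that $\mu$ is a symplectic resolution of $\overline{\0}$. The third one provides the map
$\phi$.

\begin{Lem}\label{count}
We have $d\pi(T_zZ) = \un$ and $G^X \subset P$. The orbit $P \cdot X$ is a dense open subset of $\un$.
\end{Lem}
\begin{proof}
By (\ref{moment}) and the non-degeneracy of $\Omega$, an element $A \in \g$ is orthogonal to $d\pi(T_zZ)$ if and only if
$\xi^A(z) = 0$, that is, if and only if $A \in \p$. Thus $d\pi(T_zZ) = \un$. In particular
$$X = d\pi(c'(0)) \in \un,$$
and therefore $P \cdot X \subset \un$. The group $G^X$ fixes $c(t) = s(tX)$ for all $t \neq 0$, so it fixes $z$.

Since $\pi(z) = 0$, the tangent space of $G \cdot z$ at $z$ is isotropic by (\ref{bracket}). Hence
$\dim \un = \dim G/P \leq n$, and
$$2n = \dim G/G^X = \dim G/P + \dim P \cdot X \leq 2 \dim \un \leq 2n.$$
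So $\dim P \cdot X = \dim \un = n$. An orbit is locally closed, so $P \cdot X$ is open and dense in $\un$.
\end{proof}

\begin{Lem}\label{parabolic}
The group $P$ is parabolic, and $\un$ is the nilradical of $\p$.
\end{Lem}
\begin{proof}
By Lemma \ref{count}, $\un \subset \overline{\0}$, so all elements of $\un$ are nilpotent. Then $\kappa(Y,Y) = 0$ for all
$Y \in \un$, which gives $\un \subset \un^\perp = \p$. Hence $[\un,\un] \subset [\p,\un] \subset \un$. By Engel's theorem
the subalgebra $\un$ is nilpotent, so it lies in a Borel subalgebra $\bo$. By Lie's theorem $ad(\bo)$ is triangular in
some basis of $\g$, and then $ad(\un)$ is strictly triangular. Thus $\bo \subset \un^\perp = \p$, and $P$ is parabolic.
The last assertion is part of (\ref{weights}).
\end{proof}

\begin{Lem}\label{section}
The restriction of $s$ to $P \cdot X$ extends to a $P$-equivariant morphism $\sigma: \un \to Z$, and
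$\pi(\sigma(Y)) = Y$ for all $Y \in \un$.
\end{Lem}
\begin{proof}
This restriction is a $P$-equivariant rational map $\sigma: \un \dashrightarrow Z$, so its domain of definition is open
and $P$-stable. Take $\lambda: \cit^* \to P$ as in (\ref{weights}). Since $\lambda(t)$ contracts $\un$ to $0$ as
$t \to 0$, it is enough to show that $\sigma$ is regular at $0$. Any section of $\pi$ agrees with $s$ at the points of
$\0$. So by Lemma \ref{regular}, it is enough to find a holomorphic section of $\pi$ over a neighborhood of $0$ in $\un$.

Let the unit circle $S^1$ act through $\lambda$ on $Z$, on $T_zZ$ and on $\g$. Take a holomorphic chart
$\psi_0: (Z,z) \to (T_zZ,0)$ whose differential at $z$ is the identity. Its average for the Haar probability measure,
$$\psi(y) = \int_{S^1} t^{-1} \cdot \psi_0(t \cdot y) \, dt,$$
has the same differential at $z$, so it is an $S^1$-equivariant chart near $z$. Let $N \subset T_zZ$ be an $S^1$-stable
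complement to the kernel of $d\pi$. By Lemma \ref{count}, $d\pi: N \to \un$ is an equivariant isomorphism. So $S^1$ acts
on $N$, in suitable linear coordinates, by $t \cdot w = (t^{a_1}w_1, \dots, t^{a_n}w_n)$ with all $a_i > 0$.

Consider the equivariant germ $F = \pi \circ \psi^{-1}|_N: (N,0) \to (\g,0)$ and its Taylor series
$F(w) = \sum_{m \neq 0} w_1^{m_1} \cdots w_n^{m_n} F_m$. By equivariance, the coefficient $F_m \in \g$ has weight
$\sum a_i m_i > 0$, so it lies in $\un$ by (\ref{weights}). Thus $F$ takes its values in $\un$. Its differential
at $0$ is the isomorphism $d\pi: N \to \un$, so $F: (N,0) \to (\un,0)$ is invertible. Then
$\psi^{-1} \circ F^{-1}$ is the required section.

The equivariance of $\sigma$ and the identity $\pi(\sigma(Y)) = Y$ hold on $P \cdot X$, hence on $\un$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{count} and \ref{parabolic} and Proposition \ref{springer}, the map $\mu$ is a symplectic resolution of
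$\overline{\0}$. By Lemma \ref{section}, the formula
$$\phi: G \times^P \un \to Z, \qquad [g,Y] \mapsto g \cdot \sigma(Y)$$
defines a $G$-equivariant morphism with $\pi \circ \phi = \mu$. It is proper because $\mu$ is proper and $\pi$ is
separated. Over $\0$ it is an isomorphism, and there $\phi^*\Omega = \mu^*\omega = \Omega_{can}$. By density
$\phi^*\Omega = \Omega_{can}$ everywhere. As $\Omega_{can}$ is non-degenerate and both varieties are smooth of dimension
$2n$, the map $\phi$ is \'etale. So $\phi$ is a finite \'etale covering of degree one, that is, an isomorphism.
\end{proof}

\begin{Rque}
It is essential that the line $t \mapsto tX$ lifts without a change of parameter, and this comes from the
birationality of $\pi$. The moment map $\cit^{2n} \to \overline{\0}_{min} \subset \mathfrak{sp}_{2n}$ is proper and pulls
$\omega$ back to a symplectic form, but it has degree 2. There the line lifts only after replacing $t$ by $t^2$, and the
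derivative at $0$ gives no information.
\end{Rque}

\subsection{Symplectic resolutions and polarizations}

Call a parabolic subgroup $P$ a {\em polarization} of $X \in \0$ if $P \cdot X$ is a dense subset of the nilradical of
$Lie(P)$. The orbit $\0$ is a {\em Richardson orbit} if $X$ has a polarization. The existence criterion in section 3.3
of \cite{Fu} takes the following explicit form.

\begin{Cor}
Fix $X \in \0$. Sending $\pi$ to the stabilizer of $\lim_{t \to 0} \pi^{-1}(tX)$ gives a bijection from the symplectic
resolutions of $\overline{\0}$, up to isomorphism over $\overline{\0}$, onto the polarizations of $X$ which contain $G^X$.
In particular, only the closures of Richardson orbits can have a symplectic resolution.
\end{Cor}
\begin{proof}
The map is well defined by Lemmas \ref{count} and \ref{parabolic}, and injective by Theorem \ref{main}. If $P$ is a
polarization of $X$ containing $G^X$, then $\mu$ is a symplectic resolution by Proposition \ref{springer}. For this
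resolution $c(t) = [1,tX]$, and the stabilizer of $[1,0]$ is $P$.
\end{proof}

\end{document}
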